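\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{A Simpler Proof of the Weighted List-Colored\\ Rainbow Cycle Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every edge of a weighted $N$-vertex graph carries between $1$ and $\ell$ colors, and that each color has total weight at most $\Delta$ at each vertex. Lin \cite{Lin26}, extending \cite{ABSZZ25}, proved that for large $N$, average degree $13\Delta\ell2^\ell\log N\log\log N$ forces a cycle on which no color repeats. We give a simpler, self-contained proof. We reveal the colors in a random order and count in two ways the total variation of a single number attached to each vertex. This replaces both the separate analyses of red and blue edges and the differential inequality in Lin's proof. It also lowers the constant $13$ to $4+o(1)$, and one further observation removes the factor $\ell$.
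\end{abstract}

\section{Introduction}

Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV07} asked how dense a properly edge-colored $N$-vertex graph can be if it has no \emph{rainbow cycle}, that is, if every cycle repeats a color. The hypercube shows that the average degree can be of order $\log N$. Following successive improvements in \cite{DLS13,Jan23,Tom24,JS24,KLLT24}, Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ25} proved an upper bound of $O(\log N\log\log N)$. Kuang and Wang \cite{KW26} adapted their method to rainbow clique subdivisions.

Alrabiah and Guruswami \cite{AG24} used the bound of \cite{ABSZZ25} to limit the dimension of binary linear locally correctable codes with an odd number of queries. An even number of queries leads to weighted graphs with two colors on each edge. To treat this case, Lin \cite{Lin26} gave a much shorter proof of the rainbow cycle theorem and extended it to weights and lists. The extension, which is the main theorem of that paper, takes considerably more work than the properly colored case. We show that this additional work can be avoided.

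\subsection{Our results}

Let $\ell\geq1$ be an integer and let $\Delta>0$. An \emph{$(\ell,\Delta)$-graph} is a finite loopless graph in which each edge $e$ has a weight $w(e)\geq0$ and a nonempty list $L(e)$ of at most $\ell$ colors, such that
\begin{equation}\label{eq:local}
\sum_{e\ni v,\ L(e)\ni c}w(e)\leq\Delta\qquad\text{for every vertex $v$ and color $c$.}
\end{equation}
Its average degree is $d(G)=\frac{2}{|V(G)|}\sum_e w(e)$. A walk or cycle is \emph{rainbow} if the lists at its different steps are pairwise disjoint. Logarithms are natural.

\begin{theorem}\label{thm:main}
If an $(\ell,\Delta)$-graph $G$ on $N\geq2$ vertices has no rainbow cycle, then
\[
d(G)\leq4\Delta\ell2^\ell\log N\,(\log\log N+2).
\]
\end{theorem}

For $N\geq12$ we have $\log\log N>8/9$, so the right side is strictly less than $13\Delta\ell2^\ell\log N\log\log N$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Lin26} in full. It can be substituted for that theorem in Lin's application to codes, which we do not reprove. Changing one inequality in our proof also improves the dependence on the list size.

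\begin{theorem}\label{thm:better}
Under the same hypotheses, $d(G)\leq4\Delta2^\ell\log N\,(\log\log N+2)$.
\end{theorem}

\subsection{Technical Overview}

\paragraph{Previous approaches.}
The proofs in \cite{ABSZZ25,Lin26} pass to an expanding subgraph on $n$ vertices, fix a root, and study the set $U(\cA)$ of vertices that the root reaches by rainbow walks with colors in $\cA$. If there is no rainbow cycle, complementary color sets reach no common vertex other than the root, so one of them reaches at most about half of the graph. To contradict this, both papers divide the edges leaving $U(\cA)$ into red edges, which are handled by deleting colors, and blue edges, which are handled by adding colors.

Lin takes a random set $\cC_q$ containing each color with probability $q$. He charges the edges leaving $U(\cC_q)$ to pivotal colors, and the Russo--Margulis formula \cite{Mar74,Rus81} then yields a differential inequality for $\E\log|U(\cC_q)|$. With lists, each boundary edge is assigned to an intermediate color set. The red and blue cases each need their own count of these assignments and their own change of measure, and the blue case must also account for the growth of $|U|$ on the way to the intermediate set.

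\paragraph{Our approach.}
For a nonincreasing function $\varphi$, we give each vertex $v$ the value
\[
f_v(\cA)=\varphi(|U(\cA)|)\cdot\mathbf{1}[v\in U(\cA)].
\]
As colors are added, the value of the $m$th vertex reached rises once, to at most $\varphi(m)$, and afterwards can only fall. So the total variation of all the values is at most $2\sum_m\varphi(m)$, whatever the order of the colors. On the other hand, the values at the two ends of an edge can always be made equal by changing only the colors in that edge's list. Every edge leaving $U$ therefore forces some variation at one of its own endpoints, caused by one of its own colors. We never need to know which endpoint changes, whether a color is added or deleted, or how much $|U|$ changes.

Finally, we take $\varphi(m)$ inversely proportional to the boundary weight that expansion guarantees for a set of size $m$. This makes a differential inequality unnecessary. The factor $\log\log n$ is simply the size of $\sum_{m\leq n/2}\frac{1}{m\log(n/m)}$.

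\paragraph{What is borrowed.}
The sets $U(\cA)$ and the use of complementary color sets come from \cite{ABSZZ25}. Our choice of subgraph is a variant of those in \cite{Tom24,Wan24,ABSZZ25,Lin26}. The idea of controlling the edge boundary by the effects of single colors while $q$ varies is Lin's, and our use of random arrival times is the standard coupling behind the Russo--Margulis formula. The choice of $\varphi$ parallels Seymour's region growing argument \cite{Sey95}. Our contribution is Lemma~\ref{lem:key} and its proof through the values $f_v$.

\section{Preliminaries}

Let $H$ be an $(\ell,\Delta)$-graph on $n$ vertices, and let $\cC$ be the finite set of colors in its lists. We write $w(H)$ for its total edge weight, $\partial S$ for the set of edges with exactly one endpoint in $S\subseteq V(H)$, and $w(\partial S)$ for the total weight of these edges.

\begin{definition}
Fix a root $x\in V(H)$. For $\cA\subseteq\cC$, let $U(\cA)$ be the set of endpoints of rainbow walks in $H$ that start at $x$ and have all their lists contained in $\cA$. The walk of length zero is allowed.
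\end{definition}

Thus $x\in U(\cA)$, and $U(\cA)$ can only grow when $\cA$ grows.

\begin{fact}\label{fact:edge}
If $e$ is an edge and $\cB\subseteq\cC\setminus L(e)$, then $e\notin\partial U(\cB)$ or $e\notin\partial U(\cB\cup L(e))$.
\end{fact}

\begin{proof}
If an endpoint of $e$ lies in $U(\cB)$, a walk witnessing this stays rainbow when $e$ is appended. Both endpoints then lie in $U(\cB\cup L(e))$.
\end{proof}

\begin{fact}\label{fact:half}
If $H$ has no rainbow cycle, then $\min(|U(\cA)|,|U(\cC\setminus\cA)|)\leq\lceil n/2\rceil$ for all $\cA\subseteq\cC$.
\end{fact}

\begin{proof}
Otherwise the two sets share a vertex $y\neq x$, and the two walks to $y$ form a nonempty closed rainbow walk. Since lists are nonempty, this walk repeats no edge. It therefore contains a cycle, which is rainbow.
\end{proof}

Give the colors independent uniform arrival times $t_c\in[0,1]$, and let $\cC_q=\{c:t_c\leq q\}$. Then $\cC_q$ contains each color independently with probability $q$.

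\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:better}}

We first derive Theorem~\ref{thm:main} from the following lemma, which is proved in Section~\ref{sec:key}. Put
\[
\rho(q)=\min(q,1-q)^{\ell-1}.
\]

\begin{lemma}\label{lem:key}
For every rooted $(\ell,\Delta)$-graph $H$ on $n$ vertices and all $\varphi(1)\geq\dots\geq\varphi(n)\geq0$,
\[
\int_0^1\rho(q)\,\E\Big[\varphi(|U(\cC_q)|)\,w(\partial U(\cC_q))\Big]\,dq\leq2\Delta\sum_{m=1}^n\varphi(m).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=d(G)/(2\log N)$, so that $w(G)=KN\log N$. Choose an induced subgraph $H$ with the smallest number $n\geq2$ of vertices subject to $w(H)\geq Kn\log n$. Any $m$ of its vertices, where $1\leq m<n$, span weight at most $Km\log m$. Applying this to both sides of a cut gives
\begin{equation}\label{eq:expand}
w(\partial S)\geq K\psi(|S|)\quad\text{for }\varnothing\neq S\subsetneq V(H),
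\qquad\text{where }\psi(z)=z\log\frac nz+(n-z)\log\frac n{n-z}.
\end{equation}

Set $\varphi(m)=1/\psi(m)$ for $1\leq m\leq\lceil n/2\rceil$, and $\varphi(m)=0$ for larger $m$. This sequence is nonincreasing, because $\psi$ is increasing on $(0,n/2]$ and symmetric about $n/2$. To estimate its sum, bound the terms $m=1$ and $m=\lceil n/2\rceil$ using $\psi(1)\geq2\log2$, and each term between them by $\int_{m-1}^m dz/\psi(z)$. Since $\psi(z)\geq z\log(n/z)$, we get
\begin{equation}\label{eq:sum}
\sum_{m=1}^n\varphi(m)\leq\frac1{\log2}+\int_1^{n/2}\frac{dz}{z\log(n/z)}
=\frac1{\log2}+\log\log n-\log\log2\leq\log\log N+2.
\end{equation}

Root $H$ anywhere and let $p(q)=\Pr[\,|U(\cC_q)|\leq\lceil n/2\rceil\,]$. By \eqref{eq:expand}, the expectation in Lemma~\ref{lem:key} is at least $Kp(q)$. Since $\cC\setminus\cC_q$ has the same distribution as $\cC_{1-q}$, Fact~\ref{fact:half} gives $p(q)+p(1-q)\geq1$. Hence, by Lemma~\ref{lem:key} and \eqref{eq:sum},
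\[
\frac K{\ell2^\ell}=K\int_0^{1/2}\rho(q)\,dq\leq K\int_0^1\rho(q)p(q)\,dq\leq2\Delta(\log\log N+2).
\]
Substituting $K=d(G)/(2\log N)$ proves the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\begin{proof}
For a vertex $v$, a color $c$ and a real function $g$ on the subsets of $\cC$, define
\[
f_v(\cA)=\varphi(|U(\cA)|)\cdot\mathbf{1}[v\in U(\cA)],\qquad
D_cg(\cA)=\big|g(\cA\cup\{c\})-g(\cA\setminus\{c\})\big|.
\]
We bound $I(q)=\sum_{v,c}\E\,D_cf_v(\cC_q)$ from above on average over $q$, and from below for each $q$.

\medskip\noindent\emph{Upper bound.}
The arrival times are almost surely distinct, and then $\sum_cD_cf_v(\cC_{t_c})$ is the total variation of $f_v$ as the colors arrive one by one. List the vertices of $U(\cC)$ in the order in which they enter $U$, breaking ties arbitrarily. If $v$ is the $m$th, then $f_v$ is zero before $v$ enters. From then on $|U|\geq m$, so $f_v$ lies in $[0,\varphi(m)]$, and it is nonincreasing. Its total variation is thus at most $2\varphi(m)$. Vertices outside $U(\cC)$ contribute nothing. Since $D_cf_v(\cA)$ depends only on $\cA\setminus\{c\}$, conditioning on $t_c=q$ in each term gives
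\begin{equation}\label{eq:upper}
\int_0^1I(q)\,dq=\sum_{v,c}\E\,D_cf_v(\cC_{t_c})\leq2\sum_{m=1}^n\varphi(m).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Fix $q\in(0,1)$ and an edge $uv$ with list $L$, and let $g=f_u-f_v$. Condition on $\cB=\cC_q\setminus L$. The sets $\cB\cup R$ with $R\subseteq L$ form a cube, in which two sets are adjacent if they differ in one color. By Fact~\ref{fact:edge}, $g$ vanishes at $\cB$ or at $\cB\cup L$. Follow a path in the cube from $\cC_q$ to such a zero. By the triangle inequality, $|g(\cC_q)|$ is at most the sum of the absolute changes of $g$ along this path, and hence at most their sum over all edges of the cube:
\begin{equation}\label{eq:path}
|g(\cC_q)|\leq\sum_{c\in L}\ \sum_{R\subseteq L\setminus\{c\}}D_cg(\cB\cup R).
\end{equation}
Given $\cB$, each $R\subseteq L\setminus\{c\}$ equals $\cC_q\cap(L\setminus\{c\})$ with probability at least $\min(q,1-q)^{|L|-1}\geq\rho(q)$. So the inner sum is at most $\E[D_cg(\cC_q)\mid\cB]/\rho(q)$. Taking expectations and using $D_cg\leq D_cf_u+D_cf_v$, we obtain
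\begin{equation}\label{eq:edge}
\rho(q)\,\E\,|f_u(\cC_q)-f_v(\cC_q)|\leq\sum_{c\in L(uv)}\E\big[D_cf_u(\cC_q)+D_cf_v(\cC_q)\big].
\end{equation}
Multiply by $w(uv)$ and sum over all edges. On the left, $|f_u-f_v|$ equals $\varphi(|U|)$ if $uv\in\partial U$ and is zero otherwise. On the right, each term $\E\,D_cf_v(\cC_q)$ receives total weight at most $\Delta$, by \eqref{eq:local}. Therefore
\[
\rho(q)\,\E\Big[\varphi(|U(\cC_q)|)\,w(\partial U(\cC_q))\Big]\leq\Delta I(q).
\]
Integrating over $q$ and applying \eqref{eq:upper} proves the lemma.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Lin's theorem.

\subsection{Removing the factor $\ell$: Proof of Theorem~\ref{thm:better}}

\begin{proof}
Inequality \eqref{eq:path} used one path in a cube of dimension $k=|L|$, but any two distinct vertices of this cube are joined by $k$ edge-disjoint paths. Indeed, suppose that they differ in $j$ coordinates. Flipping these coordinates in each of the $j$ cyclic shifts of a fixed order gives $j$ paths. Each of the other $k-j$ coordinates gives one more: flip it, flip the $j$ differing coordinates, and flip it back.

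We may therefore multiply the left side of \eqref{eq:path} by $k$. Then \eqref{eq:edge} holds with $k\mu^{k-1}$ in place of $\rho(q)$, where $\mu=\min(q,1-q)$. Since $\mu\leq1/2$, the sequence $k\mu^{k-1}$ is nonincreasing in $k\geq1$, and so $k\mu^{k-1}\geq\ell\rho(q)$. Thus Lemma~\ref{lem:key} holds with $\ell\rho$ in place of $\rho$. The last display in the proof of Theorem~\ref{thm:main} becomes $K/2^\ell\leq2\Delta(\log\log N+2)$, as required.
\end{proof}

\section{AI Statement}

The argument and the text were produced by Claude, an AI model. They have not been independently refereed.

\end{document}
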